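# The subfunctors and composition factors of the trivial source biset functor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be an algebraically closed field of characteristic $p>0$, and let $T(G)$ be the Grothendieck ring of $p$-permutation $kG$-modules. We determine all the composition factors of the biset functor $\mathbb CT$, defined on all finite groups, together with their multiplicities and their evaluations. This solves a problem of Baumann. The result follows from a description of the whole lattice of subfunctors of $\mathbb CT$, in terms of finite sets of roots of unity stable under the Frobenius map.

## 1. Introduction

A biset functor over $\mathbb C$ assigns a complex vector space to each finite group, with compatible maps of induction, restriction, inflation, deflation and transport by isomorphism. The simple biset functors $S_{H,V}$ are indexed by a finite group $H$ and a simple $\mathbb C\mathrm{Out}(H)$-module $V$.

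The composition factors of two basic examples were found by Bouc [6], [7]. Those of the Burnside functor $\mathbb CB$ are the $S_{H,\mathbb C}$, where $H$ is a $B$-group. The functor of complex characters is the direct sum of the $S_{\mathbb Z/m,\xi}$, where $\xi$ is a primitive character modulo $m$.

The functor $\mathbb CT$ of $p$-permutation (or trivial source) modules agrees with the first example on $p$-groups, and with the second on $p'$-groups. The problem of finding its composition factors is the subject of Baumann's thesis [3]. She determined the factors of the subfunctor spanned by permutation modules [2] and the factors indexed by abelian groups [4]. She also found further factors indexed by some small groups and by the groups $C_p\rtimes C_\ell$ [3]. The functor was studied further by Chevalley [10]. To our knowledge the general problem has remained open.

Related work concerns other categories or other functors. Ducellier [11] and Bouc and Yılmaz [9] use $p$-permutation bimodules as morphisms, in place of bisets. Aslan and Coşkun [1] found the composition factors of the monomial Burnside functor on $p$-groups.

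In this paper we solve the problem for all finite groups (Theorem 7.3). The groups which occur are the groups $H=P\rtimes C$, where $C$ is a cyclic $p'$-group, $P$ is an elementary abelian $p$-group, $[P,C]$ is a multiplicity-free $\mathbb F_pC$-module, and $|C_P(C)|\in\{1,p^2\}$. The modules which occur are the characters of the image $A_H$ of $\mathrm{Aut}(H)$ in $\mathrm{Aut}(H/P)$ that satisfy a primitivity condition. The multiplicity is the index of $A_H$ in $\mathrm{Aut}(H/P)$. We also classify all the subfunctors of $\mathbb CT$ (Theorem 6.2).

We use Bouc's method of following idempotents under deflation. It does not apply directly, because a subfunctor of $\mathbb CT$ need not be spanned by primitive idempotents. We therefore record a space of functions at each relevant group, and control these spaces by Adams operations.

The paper is organized as follows. Sections 2 and 3 fix notation and recall the species of $T(G)$. Section 4 computes deflations, and Section 5 decides when they vanish. Section 6 classifies the subfunctors, and Section 7 the composition factors. Section 8 gives examples and treats arbitrary fields of characteristic $p$.

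## 2. Notation and preliminary results

Groups denoted $G,H,K,X$ are finite. We refer to [7] for biset functors. Every transitive biset is a composite of elementary bisets $\mathrm{Ind}$, $\mathrm{Inf}$, $\mathrm{Iso}$, $\mathrm{Def}$ and $\mathrm{Res}$, so a subfunctor is a family of subspaces stable under these five operations.

If $S$ is a simple functor and $H$ has minimal order subject to $S(H)\ne0$, then $S\cong S_{H,S(H)}$. The pair $(H,S(H))$ is unique up to isomorphism [7, Theorem 4.3.10].

**Definition 2.1.** The *multiplicity* $[F:S]$ of a simple functor $S$ in a functor $F$ is the supremum of the integers $r$ for which there is a chain of subfunctors
$$N_1\subset M_1\subseteq\dots\subseteq N_r\subset M_r\subseteq F$$
with $M_i/N_i\cong S$ for all $i$. We call $S$ a *composition factor* of $F$ if $[F:S]>0$.

Let $e_G^G\in\mathbb CB(G)$ be the idempotent with mark $1$ at $G$ and mark $0$ at all proper subgroups.

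**Proposition 2.2** ([7, Chapter 5]). *For $N\trianglelefteq G$ there is a rational number $m_{G,N}$ such that $\mathrm{Def}^G_{G/N}e_G^G=m_{G,N}\,e_{G/N}^{G/N}$. Moreover:*

1. *If $N\le M\trianglelefteq G$, then $m_{G,M}=m_{G,N}\,m_{G/N,M/N}$.*
2. *If $N$ is an abelian minimal normal subgroup with exactly $\kappa$ complements in $G$, then $m_{G,N}=1-\kappa/|N|$.*

**Notation 2.3.** The letter $n$ always denotes a positive integer prime to $p$. Let $\mathbb U$ be the group of roots of unity of $k$, and set
$$\Gamma=\mathrm{Aut}(\mathbb U)=\varprojlim_n(\mathbb Z/n)^\times .$$
The power $x^a$ is defined for every $a\in\Gamma$ and every element $x$ of finite order prime to $p$.

- $\Gamma(n)$ is the kernel of the surjection $\Gamma\to(\mathbb Z/n)^\times$.
- $\mathcal L$ is the space of locally constant functions $\Gamma\to\mathbb C$, with the action $(a\cdot f)(b)=f(ab)$.
- $\mathcal L_n$ is the subspace of $\Gamma(n)$-invariant functions, and $E_n:\mathcal L\to\mathcal L_n$ is averaging over $\Gamma(n)$.
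- $\widehat\Gamma$ is the set of continuous characters $\Gamma\to\mathbb C^\times$, and $c(\xi)$ is the conductor of $\xi\in\widehat\Gamma$.

The characters $\xi$ with $c(\xi)\mid n$ form a basis of $\mathcal L_n$. The map $E_n$ fixes them and kills all other characters.

## 3. Review of the trivial source ring

A $p$-permutation $kG$-module is a direct summand of a finite dimensional permutation module. Let $T(G)$ be the Grothendieck ring of these modules for direct sums and tensor products, and set $\mathbb CT(G)=\mathbb C\otimes T(G)$. An $(H,G)$-biset $U$ acts by $kU\otimes_{kG}-$, so deflation is given by coinvariants.

The map $Y\mapsto kY$ is a morphism of biset functors $\mathbb CB\to\mathbb CT$. We also write $e_G^G$ for the image of this idempotent.

**Definition 3.1.** A group $H$ is *$p$-hypoelementary* if $H/O_p(H)$ is a cyclic $p'$-group. We then set $n(H)=|H:O_p(H)|$. A *marked group* $(H,x)$ is such a group together with a generator $x$ of $H/O_p(H)$.

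The other markings of $H$ are the $x^a$ with $a\in\Gamma$. Every quotient of $H$ is marked by the image $\bar x$ of $x$. A *surjection of marked groups* is a surjective homomorphism which preserves the markings.

Fix an embedding $\mathbb U\to\mathbb C^\times$. Let $M$ be a $p$-permutation $kG$-module and let $(H,x)$ be a marked subgroup of $G$. We write $M(H,x)$ for the value at $x$ of the Brauer character of the Brauer quotient $M[O_p(H)]$.

**Theorem 3.2** (see [8, Section 2]). *These species identify the algebra $\mathbb CT(G)$ with the algebra of $G$-invariant complex functions on the set of marked subgroups of $G$.*

Let $X\le G$, and let $\lambda:X\to k^\times$ be a homomorphism with complex lift $\tilde\lambda$. The Brauer quotient of $\mathrm{Ind}_X^Gk_\lambda$ at a $p$-subgroup has a monomial basis indexed by the fixed cosets. Hence, writing $H^g=g^{-1}Hg$,
$$(\mathrm{Ind}_X^Gk_\lambda)(H,x)=\sum_{gX\in(G/X)^H}\tilde\lambda(x^g).\tag{1}$$
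In particular $(kY)(H,x)=|Y^H|$ for any $G$-set $Y$.

The next two statements are standard.

**Lemma 3.3.** *The modules $\mathrm{Ind}_X^Gk_\lambda$ span $\mathbb CT(G)$.*

**Proof.** Let $X$ be $p$-hypoelementary. The function (1) vanishes unless $H$ is conjugate to a subgroup of $X$. Its value at $(X,x)$ is $\sum_{g\in N_G(X)/X}\tilde\lambda(x^g)$. As $\lambda$ varies, these values span the $N_G(X)$-invariant functions on the markings of $X$. The lemma follows by induction on the largest order of a subgroup in the support of a function. $\square$

**Proposition 3.4.** *Restriction and transport by isomorphism are the obvious operations on functions. For $K\le G$ and $N\trianglelefteq G$,*
$$(\mathrm{Ind}_K^Gu)(H,x)=\sum_{gK\in(G/K)^H}u(H^g,x^g),\qquad(\mathrm{Inf}_{G/N}^Gv)(H,x)=v(HN/N,\bar x).$$

**Proof.** The first assertion is clear from the definition of the species. By Lemma 3.3 it suffices to check the two formulas on monomial modules, where they follow from (1). $\square$

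## 4. Adams operations and deflation

For $a\in\Gamma$, define $\psi^a$ on $\mathbb CT(G)$ by $(\psi^au)(H,x)=u(H,x^a)$.

**Proposition 4.1.** *Each $\psi^a$ is an automorphism of the biset functor $\mathbb CT$. Consequently*
$$\mathbb CT=\bigoplus_{\xi\in\widehat\Gamma}T_\xi,\qquad T_\xi(G)=\{u\in\mathbb CT(G)\mid\psi^au=\xi(a)u\text{ for all }a\in\Gamma\}.$$

**Proof.** By Proposition 3.4, the map $\psi^a$ commutes with all elementary operations except possibly deflation.

By (1), it sends $\mathrm{Ind}_X^Gk_\lambda$ to $\mathrm{Ind}_X^Gk_{\lambda^a}$. The $N$-coinvariants of $\mathrm{Ind}_X^Gk_\lambda$ are zero unless $\lambda$ is trivial on $X\cap N$. In that case they are induced from the character of $XN/N$ defined by $\lambda$. Since $\ker\lambda^a=\ker\lambda$, Lemma 3.3 shows that $\psi^a$ commutes with deflation.

Finally, $\Gamma$ acts on each $\mathbb CT(G)$ through a finite abelian quotient, which gives the decomposition. $\square$

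**Notation 4.2.** For $u\in\mathbb CT(G)$ and a marked subgroup $(H,x)$, define $u_{H,x}\in\mathcal L_{n(H)}$ by
$$u_{H,x}(a)=u(H,x^a).$$
For $f\in\mathcal L_{n(H)}$, let $[H,x,f]$ be the element $u\in\mathbb CT(H)$ which vanishes at all proper subgroups and satisfies $u_{H,x}=f$. These are exactly the elements of $\mathbb CT(H)$ killed by all proper restrictions. We have
$$u_{H,x^a}=a\cdot u_{H,x},\qquad[H,x^a,a\cdot f]=[H,x,f].\tag{2}$$

Proposition 3.4 gives
$$[H,x,u_{H,x}]=e_H^H\cdot\mathrm{Res}^G_Hu,\qquad u=\sum_H\frac1{|N_G(H):H|}\mathrm{Ind}_H^G[H,x_H,u_{H,x_H}].\tag{3}$$
Here $H$ runs over representatives of the conjugacy classes of $p$-hypoelementary subgroups, and $x_H$ is any marking of $H$. For $N\trianglelefteq H$ and $f\in\mathcal L_{n(H/N)}$, it also gives
$$[H,x,f]=e_H^H\cdot\mathrm{Inf}_{H/N}^H[H/N,\bar x,f].\tag{4}$$

Formulas for the deflation of individual primitive idempotents appear in [9] and, for fibered Burnside rings, in [5]. We need the following form.

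**Proposition 4.3.** *Let $(H,x)$ be a marked group, let $N\trianglelefteq H$, and let $f\in\mathcal L_{n(H)}$. Then*
$$\mathrm{Def}^H_{H/N}[H,x,f]=m_{H,N}\,[H/N,\bar x,E_{n(H/N)}f].$$

**Proof.** By linearity we may assume that $f$ is a character $\xi$. Then $[H,x,\xi]\in T_\xi(H)$, so its deflation $v$ lies in $T_\xi(H/N)$. For $N\le K<H$ we have
$$\mathrm{Res}^{H/N}_{K/N}\mathrm{Def}^H_{H/N}=\mathrm{Def}^K_{K/N}\mathrm{Res}^H_K,$$
so $v$ is killed by all proper restrictions. Thus $v=[H/N,\bar x,f']$ for some $f'\in\mathbb C\xi\cap\mathcal L_{n(H/N)}$.

If $c(\xi)\nmid n(H/N)$, then $v=0$, as required.

If $c(\xi)\mid n(H/N)$, then (4) applies. The isomorphism $(M\otimes\mathrm{Inf}\,M')_N\cong M_N\otimes M'$ gives
$$v=(\mathrm{Def}^H_{H/N}e_H^H)\cdot[H/N,\bar x,\xi]=m_{H,N}[H/N,\bar x,\xi].\qquad\square$$

## 5. The type of a marked group

**Notation 5.1.** Let $\mathcal S$ be the set of finite subsets of $\mathbb U$ which are stable under $z\mapsto z^p$, ordered by inclusion. The group $\Gamma$ acts on $\mathcal S$ by $\Lambda^a=\{z^a\mid z\in\Lambda\}$. Let $\Gamma_\Lambda$ be the stabilizer of $\Lambda$, and let $\ell(\Lambda)$ be the order of the subgroup of $\mathbb U$ generated by $\Lambda$. Then
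$$\Gamma(n)\le\Gamma_\Lambda\quad\text{whenever }\ell(\Lambda)\mid n.\tag{5}$$

**Definition 5.2.** Let $(H,x)$ be a marked group and set $P=O_p(H)$. The element $x$ acts semisimply on $k\otimes_{\mathbb F_p}P/\Phi(P)$. The *type* $\Lambda(H,x)\in\mathcal S$ consists of its eigenvalues different from $1$, together with $1$ if the eigenvalue $1$ has multiplicity at least two.

Clearly $\Lambda(H,x^a)=\Lambda(H,x)^a$, and $\ell(\Lambda(H,x))$ divides $n(H)$.

The next proposition is a version, for marked groups, of Baumann's classification of the $p$-hypoelementary $B$-groups [2], [3].

**Proposition 5.3.** *Let $N\trianglelefteq H$. Then $\Lambda(H/N,\bar x)\subseteq\Lambda(H,x)$, with equality if and only if $m_{H,N}\ne0$.*

**Proof.** The Frattini quotient of $O_p(H/N)$ is $P/(P\cap N)\Phi(P)$, which proves the inclusion. By Proposition 2.2(1), it suffices to prove the criterion when $N$ is a minimal normal subgroup. Then $N$ is abelian, since $H$ is solvable. Let $\kappa$ be its number of complements.

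Suppose that $N$ is a $p'$-group. Then $N$ is central of prime order $q$, and the type does not change. A complement is normal of index $q$, so it contains $P$. As $H/P$ is cyclic, $\kappa\le1$. Hence $m_{H,N}\neq0$.

Suppose that $N\le\Phi(P)$. Then the type does not change, $\kappa=0$, and $m_{H,N}=1$.

In the remaining case, $N\le Z(P)$ and $N\cap\Phi(P)=1$. If $K$ is a complement of $N$, then $P=N\times(K\cap P)$, so $K$ contains $\Phi(P)$. To count complements we may therefore assume that $\Phi(P)=1$.

Write $H=P\rtimes C$, and let $d$ be the multiplicity of the simple module $N$ in the semisimple $\mathbb F_pC$-module $P$. A complement of $N$ in $H$ is given by two choices:

- a submodule $P'$ with $P=N\oplus P'$;
- a complement of $N$ in $H/P'\cong N\rtimes C$.

Since $C$ is abelian, $|\mathrm{End}_C(N)|=|N|$, so there are $|\mathrm{Hom}_C(P/N,N)|=|N|^{d-1}$ choices of $P'$. By the Schur–Zassenhaus theorem, there are $|N:C_N(C)|$ possibilities for the second choice. Thus
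$$m_{H,N}=\begin{cases}1-|N|^{d-1}&\text{if }C\text{ acts nontrivially on }N,\\1-p^{d-2}&\text{if }C\text{ acts trivially on }N.\end{cases}$$
This number vanishes exactly when $d=1$ in the first case, and when $d=2$ in the second.

The simple $\mathbb F_pC$-modules correspond to the Frobenius orbits of eigenvalues of $x$. So these are exactly the cases in which the type becomes smaller. $\square$

**Notation 5.4.** Let $\Lambda\in\mathcal S$ and suppose that $\ell(\Lambda)\mid n$. Let $\langle t\rangle$ be cyclic of order $n$. Let $P_\Lambda$ be the $\mathbb F_p\langle t\rangle$-module whose eigenvalues are the elements of $\Lambda$, each with multiplicity one, except that $1$ has multiplicity two if $1\in\Lambda$. Set
$$H_{\Lambda,n}=P_\Lambda\rtimes\langle t\rangle .$$
This group is marked by $t$, and it has type $\Lambda$.

**Lemma 5.5.** *Let $\Lambda\in\mathcal S$ and suppose that $\ell(\Lambda)\mid n$.*

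1. *If $\Lambda\subseteq\Lambda(H,x)$ and $n\mid n(H)$, there is a surjection of marked groups $(H,x)\to(H_{\Lambda,n},t)$.*
2. *For $a\in\Gamma$, we have $(H_{\Lambda,n},t^a)\cong(H_{\Lambda^a,n},t)$.*
3. *The groups $\mathrm{Aut}(H_{\Lambda,n})$ and $\Gamma_\Lambda$ have the same image in $\mathrm{Aut}(H_{\Lambda,n}/P_\Lambda)=(\mathbb Z/n)^\times$.*

**Proof.** Write $H=P\rtimes\langle s\rangle$, where $s$ lifts $x$. By Maschke's theorem there is a surjection $P\to P_\Lambda$ intertwining $s$ and $t$. Together with $s\mapsto t$, it gives (1).

Assertion (2) follows from (1), since the two groups have the same order. An automorphism sending the marking $t$ to $t^a$ preserves the type, so it forces $\Lambda^a=\Lambda$. Conversely, if $\Lambda^a=\Lambda$, such an automorphism exists by (2). $\square$

## 6. Classification of the subfunctors of $\mathbb CT$

**Definition 6.1.** A family $W=(W_\Lambda)_{\Lambda\in\mathcal S}$ of subspaces of $\mathcal L$ is *admissible* if it satisfies the following two conditions.

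**A.** If $\Lambda\subseteq\Lambda'$, then $W_\Lambda\subseteq W_{\Lambda'}$.

**B.** For all $a\in\Gamma$ and $\Lambda\in\mathcal S$, we have $W_{\Lambda^a}=a\cdot W_\Lambda$.

For such a family, set
$$F_W(G)=\{u\in\mathbb CT(G)\mid u_{H,x}\in W_{\Lambda(H,x)}\text{ for all marked subgroups }(H,x)\text{ of }G\}.$$

**Theorem 6.2.** *The map $W\mapsto F_W$ is an isomorphism from the lattice of admissible families, ordered by termwise inclusion, to the lattice of subfunctors of $\mathbb CT$.*

**Proof.** Let $W$ be admissible. By (2) and Condition **B**, for $f\in\mathcal L_{n(H)}$ we have
$$[H,x,f]\in F_W(H)\iff f\in W_{\Lambda(H,x)}.\tag{6}$$

We first show that $F_W$ is a subfunctor. By Proposition 3.4, it is stable under restriction, transport by isomorphism and induction. Stability under inflation follows from the same proposition, the inclusion in Proposition 5.3, and Condition **A**.

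For deflation, we use (3) and the relation
$$\mathrm{Def}^G_{G/N}\mathrm{Ind}_H^G=\mathrm{Ind}_{HN/N}^{G/N}\,\mathrm{Iso}\,\mathrm{Def}^H_{H/(H\cap N)}.$$
They reduce the question to an element $[H,x,f]$, with $f\in W_\Lambda$ and $\Lambda=\Lambda(H,x)$, and a normal subgroup $N$ of $H$.

If $m_{H,N}=0$, the deflation is zero by Proposition 4.3. Otherwise $(H/N,\bar x)$ has type $\Lambda$ by Proposition 5.3, so $\ell(\Lambda)\mid n(H/N)$. By (5) and Condition **B**, the space $W_\Lambda$ is stable under $\Gamma(n(H/N))$. It therefore contains $E_{n(H/N)}f$, and the deflation lies in $F_W(H/N)$ by Proposition 4.3 and (6).

Applying (6) to the groups $H_{\Lambda,n}$ recovers each $W_\Lambda$ from $F_W$. Hence $F_W\subseteq F_{W'}$ if and only if $W\subseteq W'$.

Conversely, let $F$ be a subfunctor of $\mathbb CT$. Multiplication by $k[G/K]$ equals $\mathrm{Ind}_K^G\mathrm{Res}_K^G$, so $F(G)$ is stable under multiplication by the image of $\mathbb CB(G)$. For a marked group $(H,x)$, set
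$$W(H,x)=\{f\in\mathcal L_{n(H)}\mid[H,x,f]\in F(H)\}.$$
By (3), an element $u\in\mathbb CT(G)$ lies in $F(G)$ if and only if $u_{H,x}\in W(H,x)$ for all marked subgroups $(H,x)$. By (2), we have $W(H,x^a)=a\cdot W(H,x)$.

Let $(H,x)\to(H',x')$ be a surjection of marked groups. Equation (4) gives
$$W(H',x')\subseteq W(H,x).\tag{7}$$
If the two types are equal, Propositions 4.3 and 5.3 also give
$$E_{n(H')}W(H,x)\subseteq W(H',x').\tag{8}$$

Set $W_{\Lambda,n}=W(H_{\Lambda,n},t)$. Applying (7) and (8) to the surjections of Lemma 5.5(1), we obtain
$$W(H,x)=W_{\Lambda(H,x),\,n(H)},\qquad W_{\Lambda,n}=W_{\Lambda,n'}\cap\mathcal L_n\quad\text{for }\ell(\Lambda)\mid n\mid n'.$$
The directed union $W_\Lambda=\bigcup_nW_{\Lambda,n}$ is therefore a subspace, and $W_\Lambda\cap\mathcal L_n=W_{\Lambda,n}$ whenever $\ell(\Lambda)\mid n$.

Condition **A** follows from (7) and Lemma 5.5(1). Condition **B** follows from Lemma 5.5(2) and the equality $W(H,x^a)=a\cdot W(H,x)$. Finally, $F=F_W$ by the membership criterion above. $\square$

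We call a subset $\mathcal A\subseteq\mathcal S$ *closed* if it is $\Gamma$-stable and contains every element of $\mathcal S$ which contains one of its members. Let $T_{\xi,\mathcal A}(G)$ be the space of functions in $T_\xi(G)$ supported on marked subgroups whose type lies in $\mathcal A$.

**Corollary 6.3.** *The map $\mathcal A\mapsto T_{\xi,\mathcal A}$ is an isomorphism from the lattice of closed subsets of $\mathcal S$ to the lattice of subfunctors of $T_\xi$.*

**Proof.** The functor $T_\xi$ corresponds to the constant family $W_\Lambda=\mathbb C\xi$. Each term of a subfamily is $0$ or $\mathbb C\xi$. The subfamily is admissible exactly when the set of $\Lambda$ with $W_\Lambda\neq0$ is closed. $\square$

**Corollary 6.4.** *Each $T_\xi$ has a greatest proper subfunctor, and so is indecomposable. The functor $\mathbb CT$ has no simple subfunctor. Its endomorphisms are exactly the maps which act by a scalar on each $T_\xi$.*

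**Proof.** The only closed subset containing $\emptyset$ is $\mathcal S$, so $\mathcal S\setminus\{\emptyset\}$ is the greatest proper closed subset.

Every nonempty closed subset consists of infinitely many orbits, and it stays closed when an orbit of sets of least cardinality is removed. So no $T_\xi$ has a simple subfunctor. A simple subfunctor of $\mathbb CT$ would embed in some $T_\xi$.

Let $C=\langle t\rangle$ be cyclic of order $c(\xi)$. It has type $\emptyset$, so $[C,t,\xi]$ generates $T_\xi$. Up to a scalar, it is the only element of $\mathbb CT(C)$ which is killed by all proper restrictions and on which $\mathrm{Aut}(C)$ acts by $\xi^{-1}$. Any endomorphism of $\mathbb CT$ therefore multiplies it by a scalar. $\square$

## 7. Composition factors of $\mathbb CT$

Let $\xi\in\widehat\Gamma$ and let $O$ be the $\Gamma$-orbit of $\Lambda\in\mathcal S$. Choose a closed subset $\mathcal A\supseteq O$ in which $\Lambda$ is minimal. Then $\mathcal A\setminus O$ is closed, and by Corollary 6.3 the functor
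$$Q_{\xi,O}=T_{\xi,\mathcal A}/T_{\xi,\mathcal A\setminus O}$$
is simple. The next proposition identifies it, and shows that it does not depend on $\mathcal A$.

**Proposition 7.1.** *Set $n=\mathrm{lcm}(\ell(\Lambda),c(\xi))$ and $H=H_{\Lambda,n}$.*

1. *The dimension of $Q_{\xi,O}(G)$ is the number of conjugacy classes of $p$-hypoelementary subgroups $K\le G$ with the following two properties:*
   - *some marking of $K$ has type $\Lambda$;*
   - *$\xi(a)=1$ for every $a\in\Gamma$ which acts on $K/O_p(K)$ in the same way as some element of $N_G(K)$.*
2. *We have $Q_{\xi,O}\cong S_{H,V}$, where $V$ is one-dimensional, and an automorphism inducing $t\mapsto t^a$ on $H/P_\Lambda$ acts on $V$ by $\xi(a)^{-1}$.*

**Proof.** The space $Q_{\xi,O}(G)$ identifies with the space of $G$-invariant functions $u$, on the marked subgroups with type in $O$, which satisfy $u(K,x^a)=\xi(a)u(K,x)$.

The group $\Gamma$ is transitive on the markings of $K$. So each conjugacy class of subgroups contributes at most one dimension, and it contributes exactly when the second property holds. This proves (1).

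The second property, applied to the identity element of $N_G(K)$, implies that $c(\xi)\mid n(K)$. Hence every contributing subgroup $K$ maps onto $H$, by Lemma 5.5(1). Thus $Q_{\xi,O}(G)=0$ if $|G|<|H|$, and $Q_{\xi,O}(H)$ is the line spanned by the image of $[H,t,\xi]$.

By (2) of Section 4, an automorphism inducing $t\mapsto t^a$ sends this element to $[H,t^a,\xi]=\xi(a)^{-1}[H,t,\xi]$. This proves the second assertion. $\square$

**Definition 7.2.** A group $H$ is *reduced* if $H=P\rtimes C$, where:

- $P$ is an elementary abelian $p$-group and $C$ is a cyclic $p'$-group;
- the $\mathbb F_pC$-module $[P,C]$ is multiplicity-free;
- $|C_P(C)|\in\{1,p^2\}$.

Equivalently, $H$ is isomorphic to some $H_{\Lambda,n}$. In that case $n=|C|$ and $|C_C(P)|=n/\ell(\Lambda)$.

Let $A_H$ be the image of $\mathrm{Out}(H)$ in $\mathrm{Aut}(H/P)=(\mathbb Z/n)^\times$. For each prime $q$ dividing $|C_C(P)|$, set
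$$U_q=\ker\big((\mathbb Z/n)^\times\to(\mathbb Z/(n/q))^\times\big).$$
By (5) and Lemma 5.5(3), we have $U_q\le A_H$. A character $\theta:A_H\to\mathbb C^\times$ is *primitive* if it is nontrivial on each of these subgroups $U_q$. We write $S_{H,\theta}$ for the simple functor defined by the corresponding character of $\mathrm{Out}(H)$.

**Theorem 7.3.** *The composition factors of $\mathbb CT$ are exactly the functors $S_{H,\theta}$, where $H$ is reduced and $\theta$ is a primitive character of $A_H$. Their multiplicities are*
$$[\mathbb CT:S_{H,\theta}]=|(\mathbb Z/n(H))^\times:A_H|.$$
*If $H=H_{\Lambda,n}$, this index is the size of the $\Gamma$-orbit $O$ of $\Lambda$. The evaluations of $S_{H,\theta}$ are given by Proposition 7.1(1), for any character $\xi$ of $(\mathbb Z/n)^\times$ extending $\theta^{-1}$.*

**Proof.** We first construct a filtration. To each pair $(\xi,O)$, Proposition 7.1 attaches a minimal group. Only finitely many pairs give a group of order below a given bound. List the pairs as $(\xi_1,O_1),(\xi_2,O_2),\dots$, in such a way that these orders are nondecreasing.

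For fixed $\xi$, replacing $\Lambda$ by a proper subset strictly decreases the order. So the set $\mathcal A_{\xi,i}$, obtained from $\mathcal S$ by removing the orbits $O_j$ with $j\le i$ and $\xi_j=\xi$, is closed. Setting $F_i=\bigoplus_\xi T_{\xi,\mathcal A_{\xi,i}}$, we get
$$\mathbb CT=F_0\supset F_1\supset F_2\supset\cdots,\qquad F_{i-1}/F_i\cong Q_{\xi_i,O_i}.$$
For each $G$, we have $F_i(G)=0$ when $i$ is large. Indeed, only finitely many characters $\xi$ satisfy $T_\xi(G)\ne0$, and only finitely many types occur in $G$.

Let $S$ be simple, and let $r$ be the number of pairs with $Q_{\xi,O}\cong S$. The filtration shows that $[\mathbb CT:S]\ge r$.

For the reverse inequality, choose $G$ with $S(G)\neq0$, and $i$ with $F_i(G)=0$. If $M/N\cong S$ is a subquotient of $\mathbb CT$, then $(M+F_i)/(N+F_i)$ is a quotient of $S$ which is nonzero at $G$, so it is isomorphic to $S$. Any chain as in Definition 2.1 thus gives a chain of the same length in $\mathbb CT/F_i$. This functor has finite length, so the Jordan–Hölder theorem gives $[\mathbb CT:S]\le r$.

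It remains to compute $r$. By Proposition 7.1, it is zero unless $S$ is indexed by a reduced group $H=H_{\Lambda,n}$ and a character $\theta$ of $A_H$. The group $H$ determines $O$, as the set of types of its markings. So $r$ is the number of characters $\xi$ of $(\mathbb Z/n)^\times$ such that
$$\xi|_{A_H}=\theta^{-1}\qquad\text{and}\qquad\mathrm{lcm}(\ell(\Lambda),c(\xi))=n.$$

The second condition fails exactly when $c(\xi)\mid n/q$ for some prime $q$ dividing $n/\ell(\Lambda)$, that is, when $\xi$ is trivial on some $U_q$. Since $U_q\le A_H$, the second condition holds for every extension of $\theta^{-1}$ if $\theta$ is primitive, and for none otherwise.

There are $|(\mathbb Z/n)^\times:A_H|$ such extensions. By (5) and Lemma 5.5(3), this number equals $|\Gamma:\Gamma_\Lambda|=|O|$. $\square$

## 8. Examples and other fields

**Example 8.1.** The abelian reduced groups are $C_n$ and $C_p\times C_p\times C_n$. For these groups $A_H=(\mathbb Z/n)^\times$, and primitivity has its usual meaning for Dirichlet characters. All the multiplicities are $1$. This recovers the result of [4].

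**Example 8.2.** The trivial character of $A_H$ is primitive exactly when $C$ acts faithfully on $P$. These groups are the $p$-hypoelementary $B$-groups of [2]. For every such group,
$$[\mathbb CT:S_{H,\mathbb C}]=\varphi(|C|)/|A_H|,$$
where $\varphi$ is Euler's function.

**Example 8.3.** Let $H=\mathbb F_{p^d}\rtimes\mathbb F_{p^d}^\times$, with $p^d>2$. Its type is the Frobenius orbit of a generator of $\mathbb F_{p^d}^\times$, so $A_H=\langle p\rangle$ has order $d$. The group $H$ therefore indexes exactly $d$ composition factors, each with multiplicity $\varphi(p^d-1)/d$. In particular the multiplicities are unbounded.

For $p=d=2$ we have $H=A_4$. The composition factors which do not vanish at $A_4$ are the following, each with multiplicity one.

| $S$ | $S_{1,\mathbb C}$ | $S_{C_3,\mathrm{sgn}}$ | $S_{C_2\times C_2,\mathbb C}$ | $S_{A_4,\mathbb C}$ | $S_{A_4,\mathrm{sgn}}$ |
|---|---|---|---|---|---|
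| $\dim S(A_4)$ | 3 | 1 | 1 | 1 | 1 |

The total is $7$, the number of indecomposable $2$-permutation $kA_4$-modules.

Finally, let $k_0$ be any field of characteristic $p$, with algebraic closure $k$. Let $T_{k_0}$ be the functor of $p$-permutation modules over $k_0$, and let $\Delta$ be the image of $\mathrm{Aut}(k/k_0)$ in $\Gamma$. Each $\Lambda\in\mathcal S$ is the set of roots of a polynomial over $\mathbb F_p$, so $\Delta\le\Gamma_\Lambda$.

**Corollary 8.4.** *We have $\mathbb CT_{k_0}\cong\bigoplus_{\xi|_\Delta=1}T_\xi$. The composition factors of $\mathbb CT_{k_0}$ are the functors $S_{H,\theta}$ of Theorem 7.3 for which $\theta$ is trivial on the image of $\Delta$, with the same multiplicities.*

**Proof.** Extension of scalars is a morphism $\mathbb CT_{k_0}\to\mathbb CT$. It is injective by the Noether–Deuring theorem. By Lemma 3.3, twisting by $\sigma\in\mathrm{Aut}(k/k_0)$ acts on $\mathbb CT$ as $\psi^a$, where $a=\sigma|_{\mathbb U}$. So the image is fixed by $\Delta$.

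Conversely, let $\lambda:X\to k^\times$ be a homomorphism, and let $k_1$ be the finite Galois extension of $k_0$ generated by its values. The group $X$ acts on $k_1$ through a $p'$-quotient, so $\mathrm{Ind}_X^Gk_1$ is a $p$-permutation $k_0G$-module. Its extension to $k$ is the sum of the Galois conjugates of $\mathrm{Ind}_X^Gk_\lambda$. By Lemma 3.3, these sums span the $\Delta$-fixed points. This proves the isomorphism.

The image of $\Delta$ in $(\mathbb Z/n(H))^\times$ lies in $A_H$. So an extension $\xi$ of $\theta^{-1}$ is trivial on $\Delta$ if and only if $\theta$ is, and the count in the proof of Theorem 7.3 applies unchanged. $\square$
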